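\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bH}{\mathbf H}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\mathbf L}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vcsp}{VCSP}
\DeclareMathOperator{\pvcsp}{PVCSP}
\DeclareMathOperator{\opt}{OPT}

\begin{document}

\title{NP-intermediate approximation ratios for valued CSPs\\ with hard constraints and on infinite domains}
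\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a valued constraint satisfaction problem (VCSP) with a finite domain and finite positive costs, Raghavendra's theorem and the Unique Games Conjecture give a sharp threshold: a semidefinite relaxation achieves every approximation ratio above it, and every ratio below it is NP-hard. We show that, under the Exponential Time Hypothesis, no such theorem holds once hard constraints or an infinite domain are allowed. For every $C$ we construct a finite-domain VCSP with trivially satisfiable hard constraints, and a number $\alpha$, such that an $\alpha$-approximation can be computed in time $2^{O(N^\delta)}$ for every $\delta>0$, while a $C\alpha$-approximation needs time $N^{(\log N)^{1-o(1)}}$. Thus every ratio between $\alpha$ and $C\alpha$ is neither achievable in polynomial time nor NP-hard. The same holds for a finite-valued VCSP over a finitely bounded homogeneous structure.
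\end{abstract}

\section{Introduction}

\paragraph{Valued constraint satisfaction}
A valued constraint satisfaction problem (VCSP) asks for the minimum of a sum of cost functions taken from a fixed list. Infinite costs express hard constraints. On finite domains the complexity of exact minimisation is known: every such problem is in P or NP-hard~\cite{TZ,KKR,Bulatov,Zhuk}.

\paragraph{Approximation}
Without hard constraints, approximation is understood as well. Raghavendra~\cite{Rag} proved that the basic semidefinite relaxation is optimal, up to an arbitrarily small additive error, for every finite-valued problem on a finite domain. He assumed the Unique Games Conjecture~\cite{Khot}, a proof of which has recently been released~\cite{UGT}. When the costs are positive, his theorem gives a threshold that separates the ratios achievable in polynomial time from the NP-hard ones.

\paragraph{Hard constraints}
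Results of this kind are known for some families of problems with hard constraints. Khanna et al.~\cite{KSTW} determined the approximation classes of Boolean minimum-cost problems. Kumar et al.~\cite{KMTV} showed, assuming the Unique Games Conjecture, that a linear relaxation is optimal for a large class of covering and packing problems. Guruswami and Lee~\cite{GL} studied Boolean Max-CSPs with hard constraints, and recent work concerns constant-factor approximability on larger domains~\cite{DHL,KZ}. Bhangale, Khot and Minzer~\cite{BKM} pursue a related programme for satisfiable instances of Max-CSPs.

\paragraph{Infinite domains}
CSPs on arbitrary infinite domains capture all computational problems~\cite{BG}. One therefore usually restricts attention to templates definable in finitely bounded homogeneous structures, for which exact minimisation is conjectured to have a dichotomy~\cite{BSL}. Ordering CSPs belong to this class, and their optimal approximation ratios are known under the Unique Games Conjecture~\cite{GHMRC}.

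\paragraph{Promise VCSPs and convex relaxations}
Promise VCSPs contain both exact and approximate minimisation. Viola and \v{Z}ivn\'y~\cite{VZ}, building on~\cite{BGWZ}, gave a sufficient condition for such a problem to be solved by the combined basic linear programming and affine integer programming relaxation. Their setting allows hard constraints and infinite domains. Barto et al.~\cite{BBKVZ} then developed an algebraic theory of reductions for promise VCSPs. A natural goal of this line of work is a common generalisation of the exact dichotomy and Raghavendra's theorem: a polynomial-time relaxation that solves every approximation problem that is not NP-hard.

\subsection{Contributions}

We show that this goal cannot be reached if the Exponential Time Hypothesis (ETH) holds. Our main result (Theorem~\ref{thm:main}) gives, for every $C$, a finite-domain VCSP for which all approximation ratios in an interval $[\alpha,C\alpha]$ are NP-intermediate. Its soft constraints are unary. Its hard constraints are equalities between projections, and a constant assignment satisfies all of them. The instances are unrestricted, and no promise of satisfiability is made. Theorem~\ref{thm:infinite} gives the same conclusion without any hard constraints, for a template definable in the random vertex-coloured digraph.

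The idea is as follows. The hard constraints divide the unknowns into groups. Each group contains a system of linear equations modulo~$2$ and carries a label. The cost functions ask that the equations be satisfied, and that their bits be readable from the labels by two rounds of Hadamard decoding. Two rounds encode $K^2$ equations with $2^{O(K)}$ groups, which gives the lower bound. For the upper bound we show that, in every instance in which decoding mostly succeeds, the bits of a typical group can be recovered approximately from a subspace of dimension $N^\delta$. The subspace can be computed from the instance and then searched exhaustively. The main step is to prove that certain projections in a limiting Hilbert space commute (Lemma~\ref{lem:commute}).

\paragraph{Related techniques}
Subspace enumeration comes from algorithms for unique games~\cite{Kolla,ABS}. Quasi-polynomial lower bounds under ETH, with a square root in the exponent of the reduction, are familiar from dense CSPs~\cite{AIM}. There, density is a restriction on the input. Proposition~\ref{prop:line} is in the spirit of lower bounds for two-query locally decodable codes~\cite{KdW}. Lemma~\ref{lem:commute} is an asymptotic analogue of the one-basedness of scattered interpretable Hilbert spaces, proved by Chevalier and Hrushovski~\cite{CH}. None of these results is used in our proofs, and neither is the Unique Games Conjecture.

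\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $\avg$ denotes the uniform average. The size of an input is denoted by $N$.

\subsection{Valued Constraint Satisfaction Problems}

A \emph{valued structure} $\Gamma$ consists of a domain $D$ and finitely many \emph{cost functions} $D^r\to\mathbb Q\cup\{+\infty\}$. In this paper all costs are nonnegative. The structure is \emph{finite-valued} if $+\infty$ does not occur. A \emph{hard constraint} is a relation, identified with the function that is $0$ on the relation and $+\infty$ elsewhere.

An instance of $\vcsp(\Gamma)$ is a finite sum of cost functions applied to variables, and $\opt$ denotes its minimum. A \emph{$\rho$-approximation} is an assignment of cost at most $\rho\cdot\opt$.

\subsection{Promise VCSPs}

For rational $\rho\ge1$, let $\Gamma/\rho$ be obtained from $\Gamma$ by dividing all costs by $\rho$. The identity is a fractional homomorphism from $\Gamma$ to $\Gamma/\rho$, so $(\Gamma,\Gamma/\rho)$ is a promise valued template in the sense of~\cite{VZ}. The problem $\pvcsp(\Gamma,\Gamma/\rho)$ is to distinguish $\opt\le u$ from $\opt>\rho u$, given an instance and a threshold $u$. Any $\rho$-approximation algorithm solves it.

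\subsection{Linear Equations}

By the sparsification lemma~\cite{IPZ}, ETH implies that satisfiability of 3-CNF formulas of size $m$ cannot be decided in time $2^{O(m^{1-\theta})}$ for any $\theta>0$. We use the almost-linear version of H{\aa}stad's theorem~\cite{Hastad}.

\begin{theorem}[Moshkovitz and Raz~\cite{MR}]\label{thm:MR}
For every $\gamma>0$ there is a polynomial-time reduction that maps a 3-CNF formula of size $m$ to a list of $m^{1+o(1)}$ equations over $\Z_2$, each in three variables, with the following properties. If the formula is satisfiable, some assignment violates at most a $\gamma$ fraction of the equations. Otherwise, every assignment violates at least a $\frac12-\gamma$ fraction.
\end{theorem}

\subsection{Local Subspaces}

Let $E$ be a set of size $n$ and $H$ a complex Hilbert space. A \emph{field} is a map $f\colon E\to H$, viewed as an element of $\C^E\otimes H$ with the norm $\|f\|^2=\avg_{e}\|f(e)\|^2$. We use the same normalisation on $\C^E$. For nonempty $B\subseteq E$, the \emph{covariance} of $f$ on $B$ is the operator
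\[
\Sigma_B(f)=\avg_{e\in B}f(e)f(e)^*
\]
on $H$.

Let $X$ be a partition of $E$. A subspace of $\C^E$ is \emph{$(X,k)$-local} if it is a direct sum of subspaces of the spaces $\C^B$, $B\in X$, each of dimension at most $k$. Such a subspace is closed under multiplication by functions that are constant on the blocks of $X$.

Let $\tau_X(f,k)$ be the minimum of $\dist(f,\cU\otimes H)^2$ over all $(X,k)$-local subspaces $\cU$. By the singular value decomposition,
\begin{equation}\label{eq:tail}
\tau_X(f,k)=\sum_{B\in X}\frac{|B|}{n}\sum_{j>k}\mu_j(\Sigma_B(f)),
\end{equation}
where $\mu_1\ge\mu_2\ge\cdots$ are the eigenvalues.

\section{Low-Dimensional Approximation along Lines}

Suppose that $q$ points of a complex line are close to local subspaces for $q$ different partitions. We show that the direction of the line is then close to a somewhat larger local subspace for most of these partitions. The larger subspaces do not depend on the line.

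\begin{proposition}\label{prop:line}
Let $q\ge2$, $\zeta=\exp(2\pi\mathrm i/q)$ and $\delta>0$. There are $\delta'>0$, $n_0$ and a polynomial-time algorithm with the following behaviour. The input consists of partitions $X_a$, $a\in\Z_q$, of a set $E$ of size $n\ge n_0$, and $(X_a,n^{\delta'})$-local subspaces $\cU_a$. The output consists of $(X_a,n^\delta)$-local subspaces $\cV_a$ such that
\[
\avg_a\dist(g,\cV_a)^2\ \le\ \frac2q+q^3\avg_a\dist(p+\zeta^ag,\cU_a)^2
\]
for all $p,g\colon E\to\C$ with $|p|,|g|\le1$.
\end{proposition}

We first prove a version for fields in which the subspaces may depend on $p$ and $g$ (Lemma~\ref{lem:fields}), and then apply the minimax theorem. The version for fields is proved by passing to a limit.

\subsection{Commuting Projections}

Fix sets $E_\nu$, $\nu\in\mathbb N$, with sizes $n_\nu\to\infty$, and a nonprincipal ultrafilter on $\mathbb N$. Limits in $\nu$ are taken along the ultrafilter. We omit the index $\nu$, so that $f$ denotes a sequence of fields and $X$ a sequence of partitions.

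A sequence of fields is \emph{bounded} if $\|f(e)\|$ is bounded independently of $\nu$ and $e$. It is a \emph{unit sequence} if the bound is $1$. Give the bounded sequences with values in $H$ the inner product $\lim_\nu\langle f,h\rangle$. Factoring out null vectors and completing gives a Hilbert space $\bH$. Let $\bB\subseteq\bH$ be the closure of the set of unit sequences. We use these symbols for every $H$. For unit sequences, the pointwise tensor product satisfies
\[
\|f\otimes h-f'\otimes h'\|\le\|f-f'\|+\|h-h'\|,
\]
so it extends continuously to $\bB\times\bB$.

\begin{definition}
A unit sequence $s$ is \emph{$X$-spread with exponent $\sigma>0$} if $\|\Sigma_B(s)\|\le n^{-\sigma}$ for all $\nu$ and all $B\in X$. We denote by $P_X$ the orthogonal projection of $\bH$ whose kernel is the closed span of all $X$-spread sequences.
\end{definition}

For a bounded sequence $f$ and $t>0$, we define the \emph{truncation} $f^{[t]}$ with respect to $X$ as follows. For $e\in B\in X$, the vector $f^{[t]}(e)$ is the projection of $f(e)$ onto the span of the eigenvectors of $\Sigma_B(f)$ with eigenvalue at least $n^{-t}$. Note that $\|f^{[t]}(e)\|\le\|f(e)\|$ and $\Sigma_B(f^{[t]})\preceq\Sigma_B(f)$.

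\begin{lemma}\label{lem:proj}
\textup{(a)} For every bounded sequence $f$ we have $P_Xf=\lim_{t\downarrow0}f^{[t]}$. In particular, $P_X\bB\subseteq\bB$.

\textup{(b)} For all $f,h\in\bB$ we have $P_X(f\otimes h)=P_Xf\otimes P_Xh$.
\end{lemma}

\begin{proof}
Suppose that on each block $B$ the values of a field $u$ lie in a subspace of dimension at most $k$, with projection $\Pi_B$. If $s$ is $X$-spread with exponent $\sigma$, then by Cauchy--Schwarz
\begin{equation}\label{eq:orth}
|\langle u,s\rangle|^2\le\|u\|^2\sum_{B\in X}\frac{|B|}n\tr(\Pi_B\Sigma_B(s))\le\|u\|^2\,k\,n^{-\sigma}.
\end{equation}

(a) Let $R\ge1$ bound the pointwise norms of $f$. For $t'<t$, the fields $f^{[t']}$ and $f^{[t]}-f^{[t']}$ are pointwise orthogonal. Hence $\|f^{[t]}-f^{[t']}\|^2=\|f^{[t]}\|^2-\|f^{[t']}\|^2$, and $f^{[t]}$ converges to some $f^\circ\in\bH$ as $t\downarrow0$. Each $(f-f^{[t]})/R$ is $X$-spread, so $f-f^\circ\in\ker P_X$.

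Since $\tr\Sigma_B(f)\le R^2$, the values of $f^{[t]}$ on a block span a space of dimension at most $R^2n^t$. By~\eqref{eq:orth}, $f^{[t]}$ is orthogonal in $\bH$ to every spread sequence with exponent greater than $t$. So $f^\circ$ is orthogonal to $\ker P_X$, and $f^\circ=P_Xf$.

(b) By continuity we may assume that $f$ and $h$ are unit sequences. If $s$ is $X$-spread and $v$ is a unit sequence, then $\Sigma_B(s\otimes v)\preceq\Sigma_B(s)\otimes I$. So $s\otimes v$ is $X$-spread, and similarly $v\otimes s$ is. Therefore
\[
f\otimes h-f^{[t]}\otimes h^{[t]}=(f-f^{[t]})\otimes h+f^{[t]}\otimes(h-h^{[t]})\in\ker P_X.
\]
By~\eqref{eq:orth} with $k=n^{2t}$, the limit of $f^{[t]}\otimes h^{[t]}$ as $t\downarrow0$ is orthogonal to $\ker P_X$. This limit is $P_Xf\otimes P_Xh$.
\end{proof}

\begin{lemma}\label{lem:commute}
For any two sequences of partitions $X$ and $Y$, the projections $P_X$ and $P_Y$ commute.
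\end{lemma}

\begin{proof}
Put $T=P_YP_X$. It suffices to show that $Tr=0$ for every $Y$-spread sequence $r$. Indeed, then $T=TP_Y=P_YP_XP_Y$ is self-adjoint, which means that $P_YP_X=P_XP_Y$. Fix such an $r$, with exponent $\sigma$.

For $\lambda\ge0$, let $\bL_\lambda\subseteq\bB$ be the closure of the set of unit sequences $u$ with $\|\Sigma_E(u)\|\le n^{-\lambda}$ for all $\nu$. These sets have three properties.

\begin{enumerate}
\item \emph{$\bL_\lambda=\{0\}$ for $\lambda>1$.} The operator $\Sigma_E(u)$ has rank at most $n$, so $\|u\|^2=\tr\Sigma_E(u)\le n^{1-\lambda}$.

\item \emph{$P_X\bL_\lambda\subseteq\bL_\lambda$.} Averaging $\Sigma_B(u^{[t]})\preceq\Sigma_B(u)$ over the blocks gives $\Sigma_E(u^{[t]})\preceq\Sigma_E(u)$. Now apply Lemma~\ref{lem:proj}(a).

\item \emph{If $u\in\bL_\lambda$, then $P_Yu\otimes r\in\bL_{\lambda+\sigma/2}$.} By continuity we may assume that $u$ is a unit sequence with $\|\Sigma_E(u)\|\le n^{-\lambda}$. Truncate with respect to $Y$, with $t\le\sigma/2$. For $e\in B\in Y$, the vector $u^{[t]}(e)$ has norm at most $1$ and lies in a spectral subspace on which $\Sigma_B(u)\succeq n^{-t}I$. Hence $u^{[t]}(e)u^{[t]}(e)^*\preceq n^t\Sigma_B(u)$. Tensoring with $r(e)r(e)^*$ and averaging over $e\in B$ gives
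\[
\Sigma_B(u^{[t]}\otimes r)\preceq n^t\,\Sigma_B(u)\otimes\Sigma_B(r)\preceq n^{-\sigma/2}\,\Sigma_B(u)\otimes I.
\]
Averaging over the blocks shows that $u^{[t]}\otimes r\in\bL_{\lambda+\sigma/2}$. Let $t\downarrow0$.
\end{enumerate}

Define $u_0=r\in\bL_0$ and $u_{j+1}=Tu_j\otimes r$. By the second and third properties, $u_j\in\bL_{j\sigma/2}$. By Lemma~\ref{lem:proj}(b),
\[
u_j=T^jr\otimes T^{j-1}r\otimes\cdots\otimes r.
\]
Fix an integer $j\ge2$ with $j>2/\sigma$. The first property gives $u_j=0$.

We deduce that $T^jr=0$. Let $r_0=r$, and obtain $r_{i+1}$ from $r_i$ by truncating with respect to $X$ and then with respect to $Y$. By Lemma~\ref{lem:proj}(a), the truncations can be chosen so that each $r_i$, $i\le j$, is as close to $T^ir$ as we wish. The pointwise norms $\|r_i(e)\|$ do not increase with $i$. By Jensen's inequality,
\[
\|r_j\otimes\cdots\otimes r_0\|^2\ \ge\ \lim_\nu\avg_e\|r_j(e)\|^{2(j+1)}\ \ge\ \|r_j\|^{2(j+1)}.
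\]
Hence $\|T^jr\|^{j+1}\le\|u_j\|=0$.

Finally, let $A=P_YP_XP_Y$. Since $Tr$ lies in the range of $P_Y$, we have $A^{j-1}Tr=T^jr=0$. As $A$ is self-adjoint, $ATr=0$. Thus $\|P_XTr\|^2=\langle ATr,Tr\rangle=0$, and
\[
\|Tr\|^2=\langle Tr,P_YP_Xr\rangle=\langle P_XTr,r\rangle=0.\qedhere
\]
\end{proof}

\subsection{From Fields to Subspaces}

\begin{lemma}\label{lem:fields}
Let $q\ge2$, $\zeta=\exp(2\pi\mathrm i/q)$ and $\delta,\eta>0$. There are $\delta'>0$ and $n_0$ such that the following holds for all partitions $X_a$, $a\in\Z_q$, of a set of size $n\ge n_0$, and all fields $p,g$ of pointwise norm at most $1$:
\[
\avg_a\tau_{X_a}(g,n^\delta)\ \le\ \frac1q+\eta+q^3\avg_a\tau_{X_a}(p+\zeta^ag,n^{\delta'}).
\]
\end{lemma}

\begin{proof}
Otherwise, for each $\nu\ge1$ there is a counterexample with $\delta'=1/\nu$ and $n\ge\nu$. We may assume that all these fields take values in $\ell^2$. Form the space $\bH$, and write $P_a=P_{X_a}$ and $f_a=p+\zeta^ag$. Truncations below are taken with respect to $X_a$.

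Each $\Sigma_B(g)$ has at most $n^\delta$ eigenvalues that are at least $n^{-\delta}$. Moreover, $\|g-g^{[t]}\|$ does not decrease as $t\downarrow0$. So~\eqref{eq:tail} and Lemma~\ref{lem:proj}(a) give
\begin{equation}\label{eq:one}
\lim_\nu\tau_{X_a}(g,n^\delta)\le\|g-g^{[\delta]}\|^2\le\|(I-P_a)g\|^2.
\end{equation}
For each $\nu$ and $t>0$, formula~\eqref{eq:tail} also gives $\|f_a-f_a^{[t]}\|^2\le\tau_{X_a}(f_a,n^{1/\nu})+n^{1/\nu-t}$. Taking the limit in $\nu$ and then letting $t\downarrow0$, we get
\begin{equation}\label{eq:two}
\|(I-P_a)f_a\|^2\le\lim_\nu\tau_{X_a}(f_a,n^{1/\nu}).
\end{equation}

By Lemma~\ref{lem:commute}, the operators
\[
\Pi_J=\prod_{a\in J}(I-P_a)\prod_{a\notin J}P_a,\qquad J\subseteq\Z_q,
\]
are mutually orthogonal projections with sum $I$. For distinct $a,a'$ we have $(\zeta^a-\zeta^{a'})g=f_a-f_{a'}$ and $|\zeta^a-\zeta^{a'}|\ge4/q$. Hence $\|\Pi_Jg\|^2\le\frac{q^2}8\sum_{a\in J}\|\Pi_Jf_a\|^2$ whenever $|J|\ge2$. It follows that
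\[
\sum_a\|(I-P_a)g\|^2=\sum_J|J|\,\|\Pi_Jg\|^2\le\|g\|^2+\frac{q^3}8\sum_a\|(I-P_a)f_a\|^2.
\]
Divide by $q$ and use $\|g\|\le1$. Together with~\eqref{eq:one} and~\eqref{eq:two}, this contradicts the choice of the counterexamples.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
Let $\eta=1/(4q)$, and take $\delta'$ and $n_0$ from Lemma~\ref{lem:fields} applied with $\delta/2$ in place of $\delta$. Increase $n_0$ so that $n^{\delta/2}/\eta\le n^\delta$.

Consider the tuples $Q=(Q_a)_a$ of matrices indexed by $E$ such that $0\preceq Q_a\preceq I$, the matrix $Q_a$ is block diagonal with respect to $X_a$, and each block has trace at most $n^{\delta/2}$. For fields $p,g$ of pointwise norm at most $1$, put
\[
\Phi=\avg_a\big\langle((I-Q_a)\otimes I)g,g\big\rangle-q^3\avg_a\dist(p+\zeta^ag,\cU_a\otimes H)^2.
\]
This depends on the fields only through the Gram matrix $G$ of the $2n$ vectors $p(e),g(e)$, and the dependence is linear. Thus $\Phi=\tr(A(Q)G)$ for a Hermitian matrix $A(Q)$ that is affine in $Q$. Here $G$ ranges over the positive semidefinite matrices with diagonal entries at most $1$. Both $Q$ and $G$ range over compact convex sets.

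By Lemma~\ref{lem:fields}, for every $G$ there is a tuple $Q$, consisting of projections onto local subspaces, with $\Phi\le1/q+\eta$. By the minimax theorem, a single $Q$ achieves this bound for all $G$. By semidefinite duality,
\[
\max_G\tr(A(Q)G)=\min\{\tr\Delta:\ \Delta\text{ diagonal},\ \Delta\succeq0,\ \Delta\succeq A(Q)\}.
\]
Minimising over $Q$ and $\Delta$ is a semidefinite program, which is strictly feasible and may be restricted to a polynomially bounded region. So in polynomial time~\cite{GLS} we find $Q$ such that $\Phi\le1/q+2\eta$ for all $G$.

Let $\cV_a$ be the span of the eigenvectors of $Q_a$ with eigenvalue at least $\eta$. It is $(X_a,n^{\delta/2}/\eta)$-local. The projection onto its orthogonal complement is at most $I-Q_a+\eta I$. Taking $H=\C$ gives the required inequality with $1/q+3\eta$ in place of $2/q$. The remaining slack $\eta$ absorbs the errors of computing with polynomially many bits.
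\end{proof}

\section{An Intermediate Ratio with Hard Constraints}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every integer $C\ge1$ there are a finite-domain valued structure $\Gamma$ and a rational $\alpha>1$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] Each cost function of $\Gamma$ is either unary with finite positive values, or a hard constraint of the form $\pi(y)=\pi'(y')$ for two maps $\pi,\pi'$. One constant assignment satisfies all hard constraints.
\item[\textup{(ii)}] For every $\delta>0$, an $\alpha$-approximation for $\vcsp(\Gamma)$ can be computed in time $2^{O(N^\delta)}$.
\item[\textup{(iii)}] Under ETH, there is no $\theta>0$ such that $\pvcsp(\Gamma,\Gamma/(C\alpha))$ can be solved in time $N^{O((\log N)^{1-\theta})}$.
\end{enumerate}
\end{theorem}

The proof uses an auxiliary problem, which will also serve for the infinite-domain result. Set
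\[
L=300C,\qquad M=4L^6,\qquad\varepsilon=\frac1{4M^4},\qquad\kappa=\frac{\varepsilon}{L^2},\qquad\alpha=\frac{100}{L\kappa}.
\]
Let $\Omega=\Z_L\times\Z_M$ be the set of \emph{positions}, and let $Z=\Z_M^{[3]\times\Z_L}$ be the set of \emph{labels}. For $c\in\Z_L^3$, define $\iota(c)\in Z$ by $\iota(c)_{i,s}=1$ if $c_i=s$, and $\iota(c)_{i,s}=0$ otherwise.

\begin{definition}\label{def:config}
A \emph{configuration} is a family $y=(z_\ell,x_\ell)_{\ell\in\Omega}$ with $z_\ell\in Z$ and $x_\ell\in\{0,1\}^3$. It is \emph{coherent} if all the $x_\ell$ equal the same triple $x$, and there is $c\in\Z_L^3$ such that
\begin{equation}\label{eq:coherent}
z_{a,b}=z_{a,0}+b\cdot\iota(c+ax)\qquad\text{for all }(a,b)\in\Omega.
\end{equation}
For $\beta\in\Z_2$, let
\[
w_\beta(y)=\kappa+\frac1L\,[\,y\text{ is not coherent}\,]+\avg_{\ell\in\Omega}\,[\,x_{\ell,1}+x_{\ell,2}+x_{\ell,3}\not\equiv\beta\bmod2\,],
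\]
where a bracket is $1$ if its condition holds and $0$ otherwise. Note that $\kappa\le w_\beta\le2$.
\end{definition}

\begin{definition}
A \emph{grouped system} consists of a set of \emph{groups}, a set of \emph{bits} each of which belongs to one group, and a list $E$ of $n$ \emph{terms}. A term $e$ has a right-hand side $\beta(e)\in\Z_2$. For each position $\ell$ it also has a group $u_\ell(e)$ and a triple of bits of that group. We call $(e,\ell)$ an \emph{equation}, and $(e,\ell,i)$, for $i\in[3]$, a \emph{slot}.

An \emph{assignment} gives a label to each group and a value in $\{0,1\}$ to each bit. It determines a configuration $y(e)$ for each term, and its \emph{cost} is $\avg_ew_{\beta(e)}(y(e))$. An equation $(e,\ell)$ is \emph{violated} if its three bits do not sum to $\beta(e)$ modulo~$2$.
\end{definition}

\subsection{The Algorithm}

\begin{lemma}\label{lem:alg}
For every $\delta>0$ there is an algorithm that runs in time $2^{O(N^\delta)}$ and computes an $\alpha$-approximation for any grouped system. If the optimum is at most $\varepsilon/L$, the assignment that it returns has cost at most $99/L$.
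\end{lemma}

\begin{proof}
The first claim follows from the second. If the optimum is at most $\varepsilon/L$, the ratio is at most $99/(L\kappa)$, since every cost is at least $\kappa$. Otherwise, any assignment has ratio at most $2L/\varepsilon=2/(L\kappa)$. Systems with boundedly many terms are solved by exhaustive search, so we assume that $n$ is large.

\emph{The subspaces.} For each position $\ell$, let $X_\ell$ be the partition of $E$ according to the group $u_\ell(e)$. Let $\cU_\ell$ be the $(X_\ell,1)$-local space of functions that are constant on its blocks. Let $\delta_1$ be the number $\delta'$ that Proposition~\ref{prop:line} provides for $q=L$ and the exponent $\delta/2$. We use the proposition in two rounds.
\begin{itemize}
\item For each $a\in\Z_L$, apply it with $q=M$ and the exponent $\delta_1$ to $(\cU_{a,b})_{b\in\Z_M}$. This gives $(X_{a,b},n^{\delta_1})$-local subspaces $\cV_{a,b}$.
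\item For each $b\in\Z_M$, apply it with $q=L$ and the exponent $\delta/2$ to $(\cV_{a,b})_{a\in\Z_L}$. This gives $(X_{a,b},n^{\delta/2})$-local subspaces $\cW_{a,b}$.
\end{itemize}

For the analysis, fix an assignment of cost at most $\varepsilon/L$, which we call the \emph{reference assignment}. At most $\varepsilon n$ terms are not coherent under it, and it violates at most an $\varepsilon$ fraction of the equations. Write $z_\ell(e)$ for the label of $u_\ell(e)$. For a coherent term $e$, let $x(e)$ and $c(e)$ be as in Definition~\ref{def:config}. For the other terms put $x(e)=0$ and $c(e)=0$. Let $\zeta=\exp(2\pi\mathrm i/L)$ and $\xi=\exp(2\pi\mathrm i/M)$.

\emph{The first round.} Fix $a,s\in\Z_L$ and $i\in[3]$. Define functions on $E$ by
\[
h_{a,i,s}(e)=[\,c_i(e)+ax_i(e)=s\,],\qquad F_b(e)=\xi^{\,z_{a,b}(e)_{i,s}}.
\]
Write $h=h_{a,i,s}$, and put $p=F_0(1-h)$ and $g=F_0h$. Each $F_b$ has modulus $1$ and belongs to $\cU_{a,b}$. On coherent terms, \eqref{eq:coherent} gives
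\[
F_b=F_0\,\xi^{bh}=p+\xi^bg\qquad\text{and}\qquad h=\xi^b\,\overline{F_b}\,g.
\]
The first identity implies $\dist(p+\xi^bg,\cU_{a,b})^2\le4\varepsilon$. Hence
\[
\avg_b\dist(g,\cV_{a,b})^2\le\frac2M+4M^3\varepsilon=\frac3M.
\]
Multiplication by $\xi^b\overline{F_b}$ is an isometry that preserves $\cV_{a,b}$. So the second identity gives $\dist(h,\cV_{a,b})\le\dist(g,\cV_{a,b})+2\sqrt\varepsilon$, and therefore
\[
\Big(\avg_b\dist(h_{a,i,s},\cV_{a,b})^2\Big)^{1/2}\le\sqrt{\frac3M}+\frac1{M^2}\le\frac2{\sqrt M}.
\]
Now let $\varphi_{a,i}=\zeta^{c_i+ax_i}=\sum_s\zeta^sh_{a,i,s}$. By the triangle inequality,
\begin{equation}\label{eq:round1}
\avg_b\dist(\varphi_{a,i},\cV_{a,b})^2\le\frac{4L^2}M=\frac1{L^4}.
\end{equation}

\emph{The second round.} Put $p_i=\zeta^{c_i}(1-x_i)$ and $g_i=\zeta^{c_i}x_i$. Then $\varphi_{a,i}=p_i+\zeta^ag_i$ on all of $E$. Apply the guarantee of Proposition~\ref{prop:line} for each $b$, average over $b$, and use~\eqref{eq:round1}. This gives
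\begin{equation}\label{eq:round2}
\avg_{\ell\in\Omega}\dist(g_i,\cW_\ell)^2\le\frac2L+\frac{L^3}{L^4}=\frac3L.
\end{equation}
Observe that $|g_i(e)|=x_i(e)$.

\emph{The enumeration.} For each position $\ell$ and block $B\in X_\ell$, the restriction of $\cW_\ell$ to $B$ has dimension at most $n^{\delta/2}$. Give it the norm $(\avg_{e\in B}|f(e)|^2)^{1/2}$. By rounding coordinates in an orthonormal basis, construct a $(1/\sqrt L)$-net of its unit ball with $2^{O(n^{\delta/2}\log n)}$ points.

The algorithm treats each group $u$ separately. It tries all ways of choosing, for each $\ell\in\Omega$ and $i\in[3]$, a net point $\tilde g_{\ell,i}$ on the block $\{e:u_\ell(e)=u\}$, if this block is nonempty. For each choice it does the following.
\begin{itemize}
\item It guesses the value $1$ for the slot $(e,\ell,i)$ if $|\tilde g_{\ell,i}(e)|\ge1/2$, and the value $0$ otherwise.
\item It sets each bit of $u$ to the majority of the guesses for the slots that contain this bit, breaking ties arbitrarily.
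\end{itemize}
It keeps the choice that violates the fewest equations of $u$. Labels are assigned arbitrarily. Since $|\Omega|$ is a constant, the running time is $2^{O(N^\delta)}$.

Each equation involves the bits of a single group. It therefore suffices to exhibit one good choice for all groups together. On every block, take the net point nearest to the projection of $g_i$ onto $\cW_\ell$. By Pythagoras and~\eqref{eq:round2}, the resulting functions satisfy $\avg_\ell\|\tilde g_{\ell,i}-g_i\|^2\le4/L$.

If the guess for $(e,\ell,i)$ differs from $x_i(e)$, then $|\tilde g_{\ell,i}(e)-g_i(e)|\ge1/2$. For each $i$, this happens for at most $(16/L)\,n|\Omega|$ pairs $(e,\ell)$. On coherent terms, $x_i(e)$ is the reference value of the slot. So at most $3(16/L+\varepsilon)\,n|\Omega|$ guesses differ from the reference assignment.

A bit differs from its reference value only if at least half of the guesses for it do. Hence at most $6(16/L+\varepsilon)\,n|\Omega|$ slots contain such a bit. The fraction of violated equations is thus at most $96/L+7\varepsilon\le97/L$, and the cost is at most $\kappa+1/L+97/L\le99/L$.
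\end{proof}

\subsection{The Lower Bound}

\begin{lemma}\label{lem:hard}
A 3-CNF formula of sufficiently large size $m$ can be transformed in time $2^{m^{1/2+o(1)}}$ into a grouped system with the following properties. If the formula is satisfiable, some assignment has cost at most $6\kappa/5$. Otherwise, every choice of values for the bits violates at least a $\frac12-\kappa$ fraction of the equations.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:MR} with $\gamma=\kappa/10$. Pad the list with copies of one equation until its length is the next perfect square $K^2$, and index it by $[K]\times[K]$. Then $K=m^{1/2+o(1)}$. For large $m$, the bounds on the fraction of violated equations become $2\gamma$ and $\frac12-2\gamma$.

The groups are the pairs $(S,T)\in\Z_L^K\times\Z_M^K$. Each group has its own copy of every variable of the linear system, and these copies are the bits. There is a term for each $(S,T,j,k)$ with $j,k\in[K]$. Its right-hand side is that of equation $(j,k)$. At position $(a,b)$ it uses the group
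\[
(S+a\mathbf e_k,\ T+b\mathbf e_j)
\]
and that group's copies of the three variables of equation $(j,k)$. Here $\mathbf e_j$ is the $j$-th standard basis vector. The system has $K^2(LM)^K=2^{O(K)}$ terms.

For fixed $a,b,j,k$, the map $(S,T)\mapsto(S+a\mathbf e_k,T+b\mathbf e_j)$ is a bijection. So the fraction of violated equations in the grouped system is the average, over all groups, of the fraction of the linear system violated by that group's bits. This proves the claim for unsatisfiable formulas.

If the formula is satisfiable, fix an assignment that violates at most a $2\gamma$ fraction of the linear system, and use it in every group. Let $x^{jk}\in\{0,1\}^3$ be its values on equation $(j,k)$. Define
\[
c^j(S)=\sum_{k\in[K]}S_k\,x^{jk}\in\Z_L^3,\qquad z(S,T)=\sum_{j\in[K]}T_j\,\iota(c^j(S))\in Z,
\]
and give the group $(S,T)$ the label $z(S,T)$. Then
\[
z(S+a\mathbf e_k,T+b\mathbf e_j)=z(S+a\mathbf e_k,T)+b\cdot\iota\big(c^j(S)+ax^{jk}\big).
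\]
So every term is coherent, and the cost is at most $\kappa+2\gamma=6\kappa/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The domain of $\Gamma$ is the set of configurations. Its cost functions are $w_0$, $w_1$ and, for all $\ell,\ell'\in\Omega$ and $i,i'\in[3]$, the hard constraint
\[
R_{\ell,i,\ell',i'}(y,y')\quad\Longleftrightarrow\quad(z_\ell,x_{\ell,i})=(z'_{\ell'},x'_{\ell',i'}).
\]
The all-zero configuration satisfies all hard constraints, so (i) holds.

For (ii), we turn an instance with variable set $V$ into a grouped system. Each constraint $R_{\ell,i,\ell',i'}(v,v')$ identifies $(v,\ell)$ with $(v',\ell')$, and $(v,\ell,i)$ with $(v',\ell',i')$. The groups are the resulting classes of $V\times\Omega$, and the bits are the resulting classes of $V\times\Omega\times[3]$. Each bit belongs to one group. Each summand $w_\beta(v)$ gives a term. The assignments that satisfy the hard constraints correspond exactly to the assignments of this system, and costs agree up to the factor $n$. So Lemma~\ref{lem:alg} applies.

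For (iii), take the system from Lemma~\ref{lem:hard}. Introduce a variable for each term $e$, with the summand $w_{\beta(e)}(e)$. Add the constraint $R_{\ell,i,\ell',i'}(e,e')$ whenever the slots $(e,\ell,i)$ and $(e',\ell',i')$ contain the same bit. Put $u=6\kappa n/5$.

If the formula is satisfiable, then $\opt\le u$. Otherwise, any assignment that satisfies the hard constraints gives well-defined values to the bits, and so
\[
\opt\ge n\Big(\kappa+\frac12-\kappa\Big)=\frac n2>\frac{2n}5=C\alpha u.
\]
Here we used $C\alpha=1/(3\kappa)$. The instance has size $N\le2^{m^{1/2+o(1)}}$. An algorithm with running time $N^{O((\log N)^{1-\theta})}$, where we may assume $\theta<1$, would thus decide the formula in time $2^{m^{1-\theta/2+o(1)}}$. This contradicts ETH.
\end{proof}

\begin{corollary}\label{cor:main}
Assume ETH, and let $\Gamma$ and $\alpha$ be as in Theorem~\ref{thm:main}. For every rational $\rho\in[\alpha,C\alpha]$, neither $\pvcsp(\Gamma,\Gamma/\rho)$ nor the problem of finding a $\rho$-approximation is solvable in polynomial time. Neither problem is NP-hard, even under polynomial-time Turing reductions.
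\end{corollary}

\begin{proof}
The first claim follows from (iii). For the second, suppose that a reduction from 3-SAT runs in time $O(m^d)$. Answering its queries by the algorithm in (ii) with $\delta=1/(2d)$ decides 3-SAT in time $2^{O(\sqrt m)}$.
\end{proof}

In particular, under ETH no polynomial-time relaxation approximates $\vcsp(\Gamma)$ up to the point at which approximation becomes NP-hard, whatever mixture of linear, semidefinite and affine constraints it uses.

\begin{remark}
The hard constraints of $\Gamma$ are preserved by any operation on $Z$ combined with any operation on $\{0,1\}$ of the same arity, applied coordinatewise. So they have semilattice, majority and Mal'tsev polymorphisms. None of these conditions on the hard constraints is enough to restore a sharp threshold.
\end{remark}

\begin{remark}
The result does not depend on a particular choice of completeness. Normalise costs by $n$. Lemmas~\ref{lem:alg} and~\ref{lem:hard} show that, under ETH, distinguishing $\opt\le c$ from $\opt>s$ is neither in P nor NP-hard throughout the rectangle $6\kappa/5\le c\le\varepsilon/L$, $99/L\le s<1/2$.
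\end{remark}

\section{An Intermediate Ratio on an Infinite Domain}

The hard constraints above have one purpose: they attach each bit to a single group. On an infinite domain this can be done by placing the bits on pairs of elements.

Let $\mathfrak A$ be the Fra\"iss\'e limit of the class of finite digraphs, with loops allowed, whose vertices are coloured by the elements of $Z$. It is homogeneous, and every finite $Z$-coloured digraph embeds into it. It is finitely bounded, since the only requirement on a finite substructure is that each vertex has exactly one colour. An assignment into $\mathfrak A$ is represented by the coloured digraph that it induces on the variables.

\begin{theorem}\label{thm:infinite}
For every integer $C\ge1$ there are a rational $\alpha>1$ and a finite-valued structure $\Gamma_\infty$ with positive costs that satisfy \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main}. The structure $\Gamma_\infty$ has two cost functions. Each takes finitely many values, and its level sets are quantifier-free definable in a finitely bounded homogeneous structure.
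\end{theorem}

\begin{proof}
Keep the parameters of the previous section, and let the domain of $\Gamma_\infty$ be that of $\mathfrak A$. A tuple $(u_\ell,v_{\ell,1},v_{\ell,2},v_{\ell,3})_{\ell\in\Omega}$ determines a configuration $y$ as follows. The label $z_\ell$ is the colour of $u_\ell$, and $x_{\ell,i}=1$ if and only if $(u_\ell,v_{\ell,i})$ is an arc. The two cost functions of $\Gamma_\infty$ map the tuple to $w_0(y)$ and $w_1(y)$, respectively.

Given an instance, form a grouped system whose groups are the variables and whose bits are the ordered pairs of variables. The bit $(u,v)$ belongs to the group $u$, and each summand gives a term. Every assignment into $\mathfrak A$ induces an assignment of the system with the same normalised cost. Conversely, every assignment of the system is a coloured digraph on the variables, and hence is induced by an embedding into $\mathfrak A$. So (ii) follows from Lemma~\ref{lem:alg}.

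For (iii), take the system from Lemma~\ref{lem:hard}, and use its groups and its bits as variables. For each term, write a summand whose arguments at position $\ell$ are the group $u_\ell(e)$ and its three bits. The same correspondence shows that this instance has the same normalised optimum as the system. The rest of the argument is as in the proof of Theorem~\ref{thm:main}.
\end{proof}

The proof of Corollary~\ref{cor:main} uses only (ii) and (iii), and so gives the following.

\begin{corollary}
Under ETH, for every $C$ there is a finite-valued VCSP definable in a finitely bounded homogeneous structure, and a number $\alpha$, such that every rational approximation ratio in $[\alpha,C\alpha]$ is neither achievable in polynomial time nor NP-hard.
\end{corollary}

We close with two limitations. The upper and lower bounds are far apart, and we do not know whether these approximation problems can be solved in quasi-polynomial time. Also, our algorithm satisfies most equations and not all of them, so the argument does not decide whether non-valued promise CSPs on finite domains have a dichotomy.

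\end{document}
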